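\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defi}[rem]{Definition}
\newtheorem{exa}[rem]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZG}{\mathcal{Z}_\Gamma}
\newcommand{\PG}{\mathcal{P}_\Gamma}
\newcommand{\dd}{\,\mathrm{d}}

\title{Block decomposition and Gamma integrals for Gaussian models\\
invariant by symmetry: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cone of covariance matrices that are unchanged by a group of
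permutations of the variables. Graczyk, Ishi, Ko{\l}odziejek and Massam
decomposed this cone into real, complex and quaternionic blocks by
representation theory, and then computed its Gamma integrals by the theory
of symmetric cones. We prove both results in full generality from the
spectral theorem and Gaussian elimination. The integrals turn out not to
require the classification of the blocks. Two substitutions of Jacobian one
reduce them to the integrals of Euler and Gauss. The law of the maximum
likelihood estimate and the normalizing constant of the Diaconis--Ylvisaker
prior follow.
\end{abstract}

\section{Introduction}

\subsection{Motivations and applications}

Fix a subgroup $\Gamma$ of the symmetric group $\mathfrak{S}_p$, write
$R(\sigma)$ for the permutation matrix of $\sigma$, and put
\[
\ZG=\{\,X\in\mathrm{Sym}(p;\R)\,;\,
R(\sigma)XR(\sigma)^\top=X\text{ for all }\sigma\in\Gamma\,\}.
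\]
Let $\PG$ be the cone of positive definite elements of $\ZG$. The laws
$\mathrm{N}_p(0,\Sigma)$ with $\Sigma\in\PG$ form an RCOP model on the
complete graph, in the terminology of \citet{HL08}. To compare two such
models by a Bayes factor, one needs the integrals
\[
\int_{\PG}\Det(X)^\lambda e^{-\Tr[YX]}\dd X\qquad(Y\in\PG),
\]
where $\mathrm{d}X$ is the Euclidean measure of the inner product $\Tr[XY]$
on $\ZG$. \citet{GIKM22} found them in closed form and built a Bayesian
model search on the result. Our aim is to derive their formulas, and the
structure theorem behind them, by elementary linear algebra.

\subsection{Contribution of the paper and relations to previous work}

The work of \citet{GIKM22} rests on their Theorem 1, which goes back to
\citet{A75}. We state it as an equality of sets, since the applications need
both inclusions.

\begin{thm}\label{thm:block}
For every subgroup $\Gamma\subset\mathfrak{S}_p$ there are positive integers
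$L$ and $(k_i,d_i,r_i)_{i=1}^L$, with $d_i\in\{1,2,4\}$ dividing $k_i$, and
an orthogonal matrix $U_\Gamma$, such that $\ZG$ consists exactly of the
matrices
\begin{equation}\label{eq:block}
X=U_\Gamma\Big(\bigoplus_{i=1}^L M_{\K_i}(x_i)\otimes I_{k_i/d_i}\Big)
U_\Gamma^\top,\qquad x_i\in\mathrm{Herm}(r_i;\K_i).
\end{equation}
Here $\K_i$ is $\R$, $\mathbb{C}$ or $\mathbb{H}$ according as $d_i$ is $1$,
$2$ or $4$, and $M_{\K_i}(x_i)$ is the real form of the Hermitian matrix
$x_i$, defined in Section~\ref{sec:notation}.
\end{thm}

Their main analytic results, Theorems 8 and 9 of that paper, express the
Gamma integrals on $\PG$ through the structure constants $(k_i,d_i,r_i)$.
They appear below as Theorems~\ref{thm:phi} and~\ref{thm:nophi}. We
contribute

\smallskip
\textbf{(a)} a proof of Theorem~\ref{thm:block} whose only tool is the
spectral theorem for real symmetric matrices, Section~\ref{sec:structure},

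\textbf{(b)} a proof of Theorems~\ref{thm:phi} and~\ref{thm:nophi}, with the
exact ranges of convergence, that uses neither Theorem~\ref{thm:block} nor
any theory of Jordan algebras or homogeneous cones,
Section~\ref{sec:gamma}.
\smallskip

Both come from one observation. Cut the matrices $R(\sigma)$ simultaneously
into as many diagonal blocks as possible. Then every symmetric matrix
commuting with a block is scalar. We apply this three times: to $T^\top T$,
to $S^\top T+T^\top S$, and to the pivots of Gaussian elimination.

\medskip
\textbf{Ad (a).}
The proof in the Supplement of \citet{GIKM22} decomposes $R$ into
irreducible representations and quotes from \citet{Se77} that their
intertwining algebras are isomorphic to $\R$, $\mathbb{C}$ or $\mathbb{H}$.
It then chooses orthonormal bases adapted to these isomorphisms and concludes
by Schur's lemma. One can instead quote the structure theorem for real matrix
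$*$-algebras. That theorem underlies the algorithms of \citet{MKKK10} and
\citet{MM10}, which find a finest block diagonalization by computing
eigenspaces. Over $\mathbb{C}$, where only one type of block occurs,
\citet[Section 2.5]{BGSV12} give an elementary proof starting from a maximal
commutative $*$-subalgebra. The comparison of two blocks through $T^\top T$
is familiar from arguments of this kind.

Our Lemmas~\ref{lem:scalar} and~\ref{lem:RCH} do the work of the theorems of
Maschke, Schur and Frobenius, and the count of anticommuting units in
Lemma~\ref{lem:RCH} is the classical last step in the proof of the theorem of
\citet{Fr78}. The saving comes from keeping the Euclidean structure
throughout. A single extremal choice makes equivalent blocks equal. The
earlier steps of Frobenius's theorem, which build the space of imaginary
elements and its inner product by factoring real polynomials, are not needed:
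here these are the skew-symmetric elements and the trace inner product.
Finally, the identity that classifies a block also produces its adapted
orthonormal basis.

\medskip
\textbf{Ad (b).}
\citet{GIKM22} deduce their integrals from Theorem~\ref{thm:block} and from
the formula of \citet{Gi64} for the Gamma function of a symmetric cone, see
\citet[Chapter VII]{FK94}. The shortest other route that we know, and the
closest to ours, is sketched by \citet[Section 3]{GIK22} in the wider setting
of homogeneous graphs. They pass to a block form with scalar diagonal blocks
and integrate in Cholesky coordinates. Three ingredients are taken as known
there: the existence of the block form, attributed to representation theory;
the simple transitivity of a triangular group on the cone; and the theory of
relatively invariant functions, which makes the dependence on $Y$ explicit.
For $\PG$ we replace them, respectively, by the observation above, by the
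uniqueness of Gaussian elimination, and by one unipotent substitution. More
recently, \citet{CGIK26} obtained a product formula for the much larger class
of Block-Cholesky spaces. To recover the present results from it, one must
verify its axioms and identify its structure constants.

Integration in triangular coordinates is classical. The variant without
square roots, in which a Schur complement becomes the new variable, can be
found for instance in \citet[Section 3.1]{Ma14}. From \citet{GIKM22} we keep
the device of deriving all the formulas from one integral with several
exponents. That integral, Lemma~\ref{lem:integral}, is proved here directly.

\subsection{Outline of the paper}

The method can already be seen in a small case.

\begin{exa}
Let $p=3$ and $\Gamma=\langle(1,2)\rangle$. In the basis
$(e_1+e_2)/\sqrt2$, $e_3$, $(e_1-e_2)/\sqrt2$, the transposition acts as
$\mathrm{diag}(1,1,-1)$, and the elements of $\PG$ are the matrices
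\[
X=\begin{pmatrix}t_1&w&0\\ w&t_2+w^2/t_1&0\\ 0&0&t_3\end{pmatrix}
\qquad(t_1,t_2,t_3>0,\ w\in\R).
\]
We have $\Det(X)=t_1t_2t_3$ and
$\mathrm{d}X=\sqrt2\dd t_1\dd t_2\dd t_3\dd w$. Integrating first in $w$
gives
\[
\int_{\PG}\Det(X)^\lambda e^{-\Tr[X]}\dd X
=\sqrt{2\pi}\;\Gamma(\lambda+\tfrac32)\,\Gamma(\lambda+1)^2
\qquad(\lambda>-1).
\]
\end{exa}

In Section~\ref{sec:structure} we construct such a basis for every $\Gamma$
and prove Theorem~\ref{thm:block}. In Section~\ref{sec:gamma} we carry out
the integration in general, and deduce the law of the maximum likelihood
estimate and the normalizing constant of the conjugate prior. A reader who
wants only the integrals may skip Section~\ref{sec:proof}.

\section{Preliminaries and structure constants}\label{sec:structure}

\subsection{Notation}\label{sec:notation}

We write $\mathrm{Mat}(k,l;\R)$ for the real $k\times l$ matrices, with the
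norm $\|T\|^2=\Tr[T^\top T]$. The symbols $\oplus$ and $\otimes$ stand for the
block diagonal sum and the Kronecker product. A matrix is \emph{scalar} if it
is a real multiple of the identity.

Give $\K=\R,\mathbb{C},\mathbb{H}$ the orthonormal real basis
$(\varepsilon_1,\dots,\varepsilon_d)$ equal to $(1)$, $(1,\mathbf{i})$,
$(1,\mathbf{i},\mathbf{j},\mathbf{ji})$, respectively. For $q\in\K$, let
$M_\K(q)$ be the matrix of $z\mapsto qz$ in this basis. These are the matrices
of \citet[Section 2.2]{GIKM22}, with $\mathbf{ji}$ as the fourth quaternion
unit. The map $M_\K$ is an injective homomorphism of algebras, and
$M_\K(\bar q)=M_\K(q)^\top$. For a matrix $x$ over $\K$, we define $M_\K(x)$
by applying $M_\K$ to each entry. Thus $x$ is Hermitian if and only if
$M_\K(x)$ is symmetric.

\subsection{Determining the structure constants}

Consider all the ways of writing
\begin{equation}\label{eq:split}
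U^\top R(\sigma)U=C_1(\sigma)\oplus\dots\oplus C_m(\sigma)
\qquad(\sigma\in\Gamma),
\end{equation}
where the orthogonal matrix $U$ and the block sizes $p_1,\dots,p_m\ge1$ do not
depend on $\sigma$. There is at least one, with $m=1$, and always $m\le p$.
Each block $C_a$ is a function on $\Gamma$ whose values are orthogonal
matrices.
\begin{center}
\emph{Choose \eqref{eq:split} with as many blocks as possible and,\\
subject to this, with as few distinct blocks as possible.}
\end{center}
Define the linear spaces
\[
H_{ab}=\{\,T\in\mathrm{Mat}(p_a,p_b;\R)\,;\,
C_a(\sigma)\,T\,C_b(\sigma)^\top=T\text{ for all }\sigma\in\Gamma\,\}.
\]
Then $H_{ab}^\top=H_{ba}$ and $H_{ab}H_{bc}\subset H_{ac}$. A matrix $X$ is
\emph{invariant}, meaning that $R(\sigma)XR(\sigma)^\top=X$ for all
$\sigma\in\Gamma$, if and only if the $(a,b)$ block of $U^\top XU$ lies in
$H_{ab}$ for all $a,b$.

\begin{lem}\label{lem:scalar}
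{\rm(i)} Every symmetric element of $H_{aa}$ is scalar.
{\rm(ii)} If $C_a\ne C_b$, then $H_{ab}=\{0\}$.
\end{lem}

\begin{proof}
(i) A symmetric $S\in H_{aa}$ commutes with every $C_a(\sigma)$, so these
matrices preserve its eigenspaces. If $S$ had more than one eigenvalue, an
orthonormal eigenbasis would split $C_a$ and increase $m$.

(ii) Suppose that $0\ne T\in H_{ab}$. By (i), $T^\top T$ and $TT^\top$ are
both positive scalar matrices. Hence $T$ is square, and a multiple $Q$ of $T$
is orthogonal. It satisfies $Q^\top C_aQ=C_b$. Conjugating by $Q$ every block
equal to $C_a$ keeps $m$ and lowers the number of distinct blocks, a
contradiction.
\end{proof}

\begin{defi}\label{def:constants}
Reorder the blocks so that equal ones are consecutive, and let
$\I_1,\dots,\I_L$ be the classes of indices of equal blocks. For
$a,b\in\I_i$, the space $H_{ab}$ is one and the same algebra $\A_i$. The
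\emph{structure constants} are
\[
k_i=p_a\quad(a\in\I_i),\qquad d_i=\dim\A_i,\qquad r_i=\#\I_i.
\]
\end{defi}

By Lemma~\ref{lem:scalar}(ii), $X$ is invariant if and only if
\begin{equation}\label{eq:array}
U^\top XU=X^{(1)}\oplus\dots\oplus X^{(L)},\qquad
X^{(i)}\text{ an $r_i\times r_i$ array of blocks from }\A_i.
\end{equation}

\begin{rem}
These are the constants of \citet{GIKM22}. Indeed, each $C_a$ is an
irreducible representation by Lemma~\ref{lem:scalar}(i), applied to the
orthogonal projection onto an invariant subspace. Distinct blocks are
inequivalent by (ii). So $k_i$, $r_i$ and $\A_i$ are the degree, the
multiplicity and the intertwining algebra of the $i$th irreducible constituent
of $R$. The proofs below do not use this interpretation.
\end{rem}

\subsection{The proof of Theorem~\ref{thm:block}}\label{sec:proof}

\begin{lem}\label{lem:RCH}
Let $\A\subset\mathrm{Mat}(k,k;\R)$ be an algebra of dimension $d$ that
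contains $I$, is closed under transposition, and whose symmetric elements are
scalar. Then $d\in\{1,2,4\}$, $d$ divides $k$, and there is an orthogonal $Q$
such that
\[
Q^\top\A\,Q=\{\,M_\K(q)\otimes I_{k/d}\,;\,q\in\K\,\},
\]
where $\K\in\{\R,\mathbb{C},\mathbb{H}\}$ has dimension $d$.
\end{lem}

\begin{proof}
Give $\A$ the inner product $(S|T)=\Tr[S^\top T]/k$. Since
$S^\top T+T^\top S$ is a symmetric element of $\A$,
\begin{equation}\label{eq:polar}
S^\top T+T^\top S=2(S|T)\,I\qquad(S,T\in\A).
\end{equation}
Hence every orthonormal basis of the form $I,J_1,\dots,J_{d-1}$ satisfies
\[
J_a^\top=-J_a,\qquad J_a^2=-I,\qquad J_aJ_b=-J_bJ_a\quad(a\ne b).
\]
Suppose that $d\ge3$. Then $J_2J_1$ is a unit vector, and its inner products
with $I,J_1,J_2$ are $-(J_1|J_2)$, $(J_2|I)$, $(J_1|I)$, all zero. So $d\ge4$,
and we may choose the basis with $J_3=J_2J_1$. A further element $J_4$ would
anticommute with $J_1$ and $J_2$, and thus commute with $J_3$. It would also
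anticommute with $J_3$, which is impossible for invertible matrices. Therefore
$d\in\{1,2,4\}$. The relations above are those of $\K$, so the linear map
$f\colon\K\to\A$ taking $(\varepsilon_1,\dots,\varepsilon_d)$ to
$(I,J_1,\dots,J_{d-1})$ is an isomorphism of algebras.

For a unit vector $w\in\R^k$, \eqref{eq:polar} gives $(Sw)^\top(Tw)=(S|T)$.
Thus $f(\varepsilon_1)w,\dots,f(\varepsilon_d)w$ is an orthonormal basis of
$\A w$, in which $f(q)$ acts by the matrix $M_\K(q)$. The orthogonal
complement of $\A w$ is stable under $\A$, because $\A^\top=\A$. Repeating the
construction inside it, we obtain an orthonormal basis $f(\varepsilon_a)w_l$,
$1\le a\le d$, $1\le l\le k/d$, of $\R^k$. Take these vectors as the columns
of $Q$, in the lexicographic order of $(a,l)$. Then
$Q^\top f(q)Q=M_\K(q)\otimes I_{k/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
By Lemma~\ref{lem:scalar}(i), Lemma~\ref{lem:RCH} applies to each $\A_i$ and
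provides $\K_i$ and $Q_i$. Put
$U_\Gamma=U\bigoplus_i(I_{r_i}\otimes Q_i)$. By \eqref{eq:array}, $X$ is
invariant if and only if
$U_\Gamma^\top XU_\Gamma=\bigoplus_iM_{\K_i}(x_i)\otimes I_{k_i/d_i}$ for some
$r_i\times r_i$ matrices $x_i$ over $\K_i$. Such an $X$ is symmetric if and
only if every $x_i$ is Hermitian.
\end{proof}

Since each $M_{\K_i}$ is injective and multiplicative, the correspondence
$(x_i)_i\mapsto X$ in \eqref{eq:block} is a linear bijection that preserves
the Jordan product $\frac12(xy+yx)$.

\section{Gamma integrals and normalizing constants}\label{sec:gamma}

From now on we work in the basis given by $U$ in \eqref{eq:split}. This
changes neither $\Det$, nor $\Tr$, nor $\mathrm{d}X$. The matrices $R(\sigma)$
are then block diagonal, and $X_{ab}$ denotes the $(a,b)$ block of $X$.

\subsection{Gaussian elimination on the cone $\PG$}

Recall that, by taking successive Schur complements, every positive definite
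block matrix can be written in exactly one way as
\begin{equation}\label{eq:LDL}
X=N\Lambda N^\top,
\end{equation}
where $N$ is block lower triangular with identity diagonal blocks, and
$\Lambda$ is block diagonal and positive definite.

\begin{lem}\label{lem:elim}
A positive definite $X$ belongs to $\PG$ if and only if $N$ is invariant and
$\Lambda=\bigoplus_at_aI_{p_a}$ with all $t_a>0$. The numbers $t_a>0$ and the
blocks $T_{ab}=t_bN_{ab}\in H_{ab}$, $a>b$, are therefore free coordinates on
$\PG$. In these coordinates
\begin{equation}\label{eq:dX}
\mathrm{d}X=\prod_a\sqrt{p_a}\dd t_a\ \prod_{a>b}2^{(\dim H_{ab})/2}\dd T_{ab},
\end{equation}
where $\mathrm{d}T_{ab}$ is the Euclidean measure on $(H_{ab},\|\cdot\|)$.
\end{lem}

\begin{proof}
Let $X\in\PG$. Conjugating \eqref{eq:LDL} by the block diagonal orthogonal
matrix $R(\sigma)$ gives a factorization of $X$ of the same kind. By
uniqueness, $N$ and $\Lambda$ are invariant. By Lemma~\ref{lem:scalar}(i), the
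diagonal blocks of $\Lambda$ are scalar. The converse holds because products
and transposes of invariant matrices are invariant.

An element of $\ZG$ has linear coordinates $\xi_a\in\R$, where
$X_{aa}=\xi_aI$, and $X_{ab}\in H_{ab}$, $a>b$. Since
$\Tr[X^2]=\sum_ap_a\xi_a^2+2\sum_{a>b}\|X_{ab}\|^2$, formula \eqref{eq:dX} is
true with $(\xi_a,X_{ab})$ in place of $(t_a,T_{ab})$. Setting $T_{aa}=t_aI$,
we can write \eqref{eq:LDL} as
\begin{equation}\label{eq:shear}
X_{ab}=T_{ab}+\sum_{c<b}t_c^{-1}\,T_{ac}T_{bc}^\top\qquad(a\ge b).
\end{equation}
The sum involves only the block columns to the left of column $b$. So, when
the coordinates are listed column by column, the Jacobian matrix is triangular
with unit diagonal.
\end{proof}

For $X\in\PG$, with $X^{(i)}$ as in \eqref{eq:array}, put
$\Delta_i(X)=\Det(X^{(i)})^{1/k_i}$. The invariant matrix $N$ also has the
form \eqref{eq:array}, and $\Det(N^{(i)})=1$. Hence
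\begin{equation}\label{eq:Delta}
\Delta_i(X)=\prod_{a\in\I_i}t_a,\qquad
\Det(X)=\prod_{i=1}^L\Delta_i(X)^{k_i}.
\end{equation}

\subsection{Gamma integrals on the cone $\PG$}\label{sec:integrals}

We use the abbreviations
\[
\nu_i=1+\frac{(r_i-1)d_i}{2},\qquad
A_\Gamma=\sum_{i=1}^Lr_ik_i\log k_i,\qquad
B_\Gamma=\frac12\sum_{i=1}^Lr_i\nu_i\log k_i,
\]
\[
\Gamma_{\Omega_i}(\lambda)=(2\pi)^{r_i(\nu_i-1)/2}
\prod_{j=0}^{r_i-1}\Gamma\Big(\lambda-\frac{jd_i}{2}\Big).
\]
For comparison with \citet{GIKM22}, let $\Omega_i$ be the positive cone of
$\mathrm{Herm}(r_i;\K_i)$. Then $\nu_i=\dim\Omega_i/r_i$, and
$\Delta_i(X)=\Det(M_{\K_i}(x_i))^{1/d_i}$ is their $\det(\phi_i(X))$. This
dictionary plays no part in the proofs.

\begin{lem}\label{lem:integral}
Let $Y\in\PG$ and $s_1,\dots,s_L\in\R$. If every $s_i>-1$, then
\begin{equation}\label{eq:master}
\int_{\PG}\prod_{i=1}^L\Delta_i(X)^{s_i}\,e^{-\Tr[YX]}\dd X
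=e^{-B_\Gamma}\prod_{i=1}^Lk_i^{-r_is_i}\,
\frac{\Gamma_{\Omega_i}(s_i+\nu_i)}{\Delta_i(Y)^{s_i+\nu_i}}.
\end{equation}
Otherwise the integral is infinite.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:elim}, $Y=N\Lambda N^\top$ with $N$ invariant and
$\Lambda=\bigoplus_ay_aI_{p_a}$. The linear map $X\mapsto N^\top XN$ takes
$\PG$ onto itself and preserves each $\Delta_i$. On $\mathrm{Mat}(p,p;\R)$ its
matrix is $N^\top\otimes N^\top$, whose eigenvalues all equal $1$. Its
restriction to $\ZG$ therefore preserves $\mathrm{d}X$. Since
$\Tr[YX]=\Tr[\Lambda N^\top XN]$ and $\Delta_i(Y)=\Delta_i(\Lambda)$, we may
assume that $Y=\Lambda$.

Now use the coordinates $(t_a,T_{ab})$ of $X$. By \eqref{eq:shear},
\[
\Tr[YX]=\sum_ap_ay_at_a+\sum_{a>b}\frac{y_a}{t_b}\,\|T_{ab}\|^2.
\]
The integrand is positive, so we may integrate first in the $T_{ab}$, on which
the $\Delta_i(X)$ do not depend. Only pairs $a>b$ in a common class $\I_i$
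contribute, and each gives
\[
2^{d_i/2}\int_{\A_i}e^{-(y_a/t_b)\|T\|^2}\dd T=(2\pi t_b/y_a)^{d_i/2}.
\]
Fix a class and drop the subscript $i$. Suppose that $a$ has $j$ predecessors
in the class, and so $r-1-j$ successors. Put $u_j=(r-1-j)d/2$, so that
$u_j+1=\nu-jd/2$. By \eqref{eq:dX} and \eqref{eq:Delta}, the factor belonging
to $a$ is
\[
y_a^{-jd/2}\int_0^\infty t^{s}(2\pi t)^{u_j}e^{-ky_at}\sqrt{k}\dd t
=(2\pi)^{u_j}\,k^{-s-u_j-1/2}\;
\Gamma\Big(s+\nu-\frac{jd}{2}\Big)\,y_a^{-s-\nu}
\]
if $s+u_j>-1$, and is infinite otherwise. As $\min_ju_j=0$, all these factors
are finite if and only if $s>-1$. As $\sum_ju_j=r(\nu-1)/2$, their product
over the class is $k^{-rs-r\nu/2}\,\Gamma_\Omega(s+\nu)\,\Delta(Y)^{-s-\nu}$.
Multiplying over the classes gives \eqref{eq:master}.
\end{proof}

\begin{defi}
Let $\PG^*$ be the set of $Z\in\ZG$ such that $\Tr[ZX]>0$ for all nonzero
$X\in\overline{\PG}$. Following \citet{GIKM22}, define the density of the
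invariant measure and the Gamma function of $\PG$ by
\begin{gather*}
\varphi_\Gamma(X)=\frac{e^{B_\Gamma}}{\prod_i\Gamma_{\Omega_i}(\nu_i)}
\int_{\PG^*}e^{-\Tr[XZ]}\dd Z\qquad(X\in\PG),\\
\Gamma_{\PG}(\lambda)=\int_{\PG}\Det(X)^\lambda e^{-\Tr[X]}
\varphi_\Gamma(X)\dd X.
\end{gather*}
\end{defi}

\begin{pro}\label{pro:phi}
For $X\in\PG$, $\varphi_\Gamma(X)=\prod_{i=1}^L\Delta_i(X)^{-\nu_i}$.
\end{pro}

\begin{proof}
The product of a positive definite matrix and a nonzero positive semidefinite
one has positive trace, so $\PG\subset\PG^*$. If $Z\in\ZG$ has an eigenvalue
$\le0$, the corresponding spectral projection $E$ is a polynomial in $Z$. It
is thus a nonzero element of $\overline{\PG}$, and $\Tr[ZE]\le0$. Hence
$\PG^*=\PG$. Now take all $s_i=0$ in \eqref{eq:master}.
\end{proof}

\begin{thm}\label{thm:phi}
$\Gamma_{\PG}(\lambda)$ is finite exactly when
$\lambda>\max_i\{(r_i-1)d_i/(2k_i)\}$. In that range,
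\[
\Gamma_{\PG}(\lambda)=e^{-A_\Gamma\lambda+B_\Gamma}
\prod_{i=1}^L\Gamma_{\Omega_i}(k_i\lambda),
\]
and for every $Y\in\PG$,
\[
\int_{\PG}\Det(X)^\lambda e^{-\Tr[YX]}\varphi_\Gamma(X)\dd X
=\Gamma_{\PG}(\lambda)\Det(Y)^{-\lambda}.
\]
\end{thm}

\begin{thm}\label{thm:nophi}
For $Y\in\PG$ and $\lambda>\max_i\{-1/k_i\}$,
\[
\int_{\PG}\Det(X)^\lambda e^{-\Tr[YX]}\dd X
=e^{-A_\Gamma\lambda-B_\Gamma}\,\frac{\varphi_\Gamma(Y)}{\Det(Y)^\lambda}
\prod_{i=1}^L\Gamma_{\Omega_i}(k_i\lambda+\nu_i).
\]
For all other real $\lambda$ the integral is infinite.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:phi} and~\ref{thm:nophi}]
By \eqref{eq:Delta} and Proposition~\ref{pro:phi}, these are the cases
$s_i=k_i\lambda-\nu_i$ and $s_i=k_i\lambda$ of Lemma~\ref{lem:integral}. The
product $\prod_ik_i^{-r_is_i}$ equals $e^{-A_\Gamma\lambda+2B_\Gamma}$ in the
first case and $e^{-A_\Gamma\lambda}$ in the second.
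\end{proof}

\begin{rem}
The proofs so far use only that the matrices $R(\sigma)$ are orthogonal. They
apply unchanged to any family of orthogonal matrices, finite or not.
\end{rem}

\subsection{RCOP-Wishart laws on $\PG$}

Let $Z^{(1)},\dots,Z^{(n)}$ be independent with law $\mathrm{N}_p(0,\Sigma)$,
where $\Sigma\in\PG$, and put
\[
W_n=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\sum_{l=1}^n
R(\sigma)Z^{(l)}(Z^{(l)})^\top R(\sigma)^\top\in\overline{\PG}.
\]
When the maximum likelihood estimate of $\Sigma$ exists, it is $W_n/n$
\citep{A75}. We recover Proposition 11 of \citet{GIKM22}, using their Laplace
transform argument for the density.

\begin{cor}
$W_n$ has a density with respect to $\mathrm{d}X$ exactly when
$n\ge\max_i\{r_id_i/k_i\}$. The density is then
\[
\frac{\Det(X)^{n/2}\,e^{-\frac12\Tr[\Sigma^{-1}X]}}
{\Det(2\Sigma)^{n/2}\,\Gamma_{\PG}(n/2)}\,\varphi_\Gamma(X)\qquad(X\in\PG).
\]
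\end{cor}

\begin{proof}
For $\theta\in\ZG$ we have
$\Tr[\theta W_n]=\sum_l(Z^{(l)})^\top\theta Z^{(l)}$. Hence
$\mathbb{E}\,e^{-\Tr[\theta W_n]}=\Det(I+2\Sigma\theta)^{-n/2}$ for
$\theta\in\PG$. If $nk_i\ge r_id_i$ for all $i$, apply Theorem~\ref{thm:phi}
with $\lambda=n/2$ and $Y=\theta+\frac12\Sigma^{-1}$. It shows that the stated
density has the same Laplace transform on the open set $\PG$, so the two laws
agree.

Suppose instead that $nk_i<r_id_i$ for some $i$. Consider the $p\times k_i$
block columns $S$ with $S_a\in\A_i$ for $a\in\I_i$ and $S_a=0$ otherwise. They
form a space of dimension $r_id_i$, so the $nk_i$ linear equations
$S^\top Z^{(l)}=0$, $l=1,\dots,n$, have a nonzero solution. Then
$SS^\top\in\ZG$ and $\Tr[SS^\top W_n]=0$. Thus $W_n$ always lies on the
boundary of the convex cone $\PG$, which is a null set.
\end{proof}

\subsection{The Diaconis--Ylvisaker conjugate prior for $K$}

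For $D\in\PG$, the prior of \citet{DY79} on the precision matrix
$K=\Sigma^{-1}$ is proportional to $\Det(K)^{(\delta-2)/2}e^{-\frac12\Tr[DK]}$
on $\PG$. Take $\lambda=(\delta-2)/2$ and $Y=D/2$ in Theorem~\ref{thm:nophi}.
The prior is proper exactly when $\delta>2\max_i\{1-1/k_i\}$, and its
normalizing constant is
\[
I_\Gamma(\delta,D)=e^{-A_\Gamma(\delta-2)/2-B_\Gamma}\,
\frac{\varphi_\Gamma(D/2)}{\Det(D/2)^{(\delta-2)/2}}
\prod_{i=1}^L\Gamma_{\Omega_i}\Big(k_i\frac{\delta-2}{2}+\nu_i\Big).
\]
This is the formula from which \citet{GIKM22} compute their Bayes factors.

\end{document}
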